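\documentclass{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Boundary unique continuation for fractional equations]{Boundary unique continuation for fractional equations in arbitrary cones and open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the leading term of solutions to $(-\Delta)^su=(\lambda|x|^{-2s}+h)u$ at the vertex of an arbitrary open cone, for all $s\in(0,1)$, all real $\lambda$ and all $h\in L^p$ in the optimal range $p>N/(2s)$. We then drop the conical structure. If $s\le1/2$, strong unique continuation holds at every boundary point of every open set, subject only to a polynomial thickness condition; for $s<1/2$ we allow $h\in L^{N/(2s)}$. For every $s>1/2$ and $N\ge2$ the same statement is false, even for $s$-harmonic functions.
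\end{abstract}

\maketitle

\section{Introduction and main results}

This paper takes up the problem studied by De Luca, Felli and Vita in \cite{DFV24}: the behaviour at a point $0\in\partial\Omega$ of solutions to
\begin{equation}\label{eq}
\begin{cases}
(-\Delta)^su=\big(\lambda|x|^{-2s}+h\big)u&\text{in }\Omega\cap B_1,\\
u=0&\text{in }B_1\setminus\Omega.
\end{cases}
\end{equation}
Here $N\ge2$, $s\in(0,1)$, $\Omega\subset\R^N$ is open, and $B_r=\{x\in\R^N:|x|<r\}$. Those authors obtain the asymptotics of $u$, and hence strong unique continuation, under four hypotheses:
\begin{itemize}
\item[(a)] near $0$, $\Omega$ is a cone $\mathcal C$;
\item[(b)] $\mathcal C$ is the subgraph of a function which is $C^{1,1}$ away from the origin;
\item[(c)] $h\in W^{1,p}$ for some $p>N/(2s)$;
\item[(d)] $\lambda$ is smaller than the Hardy constant of $\mathcal C$.
\end{itemize}
We remove (b), (d) and the differentiability in (c), and we find the values of $s$ for which unique continuation survives without (a).

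At interior points, Fall and Felli \cite{FF} obtained asymptotics for differentiable potentials by an Almgren monotonicity formula. R\"uland \cite{R} used Carleman estimates to prove strong unique continuation for non-differentiable potentials with pointwise bounds when $s\ge1/4$. Recently Prasad \cite{Pr} proved interior strong unique continuation for $h\in L^{N/(2s)}$, $N\ge3$ and all $s$, starting from the inequalities of Jerison and Kenig \cite{JK}. That argument uses the equation in a full neighbourhood of the point, whereas in \eqref{eq} the distribution $(-\Delta)^su$ is not prescribed outside $\Omega$.

At the boundary, the results known to us for \eqref{eq} are \cite{DFV22}, for $C^{1,1}$ domains, and \cite{DFV24}; see \cite{DFV26} for the spectral fractional Laplacian. They rely on Pohozaev identities, as do the classical results for the Laplacian in convex and Dini domains \cite{AEK,AE}. These identities are the source of the assumptions on $\partial\Omega$ and on $\nabla h$.

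Throughout, solutions and coefficients are real, $h\in L^{N/(2s)}(B_1)$, and
\[
\sigma=\frac{N-2s}2,\qquad q=\frac{2N}{N-2s},\qquad \kappa_s=\frac{\Gamma(1-s)}{2^{2s-1}\Gamma(s)},\qquad S=\mathbb S^{N-1}.
\]
Let $\D=\D^{s,2}(\R^N)\subset L^q(\R^N)$ be the completion of $C_c^\infty(\R^N)$ in the norm $\|(-\Delta)^{s/2}u\|_2$, and let $\D_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $\D$. A \emph{weak solution} to \eqref{eq} is a function $u\in\D$ which satisfies the equation in the sense of distributions, with $\chi u\in\D_0(\Omega)$ for all $\chi\in C_c^\infty(B_1)$. If $\Omega$ is locally the subgraph of a continuous function, as in \cite{DFV24}, the last condition just says that $u=0$ a.e.\ in $B_1\setminus\Omega$.

Write $X=(x,t)$ and let $B_1^+$ be the upper unit half ball of $\R^{N+1}$. The Caffarelli--Silvestre extension \cite{CS} of $u$ solves
\begin{equation}\label{ext}
\begin{cases}
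\operatorname{div}(t^{1-2s}\nabla U)=0&\text{in }B_1^+,\\
-\lim_{t\to0^+}t^{1-2s}\partial_tU=\kappa_s\big(\lambda|x|^{-2s}+h\big)\Tr U&\text{on }\Omega\cap B_1,\\
\Tr U=0&\text{on }B_1\setminus\Omega.
\end{cases}
\end{equation}
A weak solution to \eqref{ext} is any $U\in H^1(B_1^+,t^{1-2s})$ whose trace satisfies the Dirichlet condition in the above sense and for which
\[
\int_{B_1^+} t^{1-2s}\nabla U\cdot\nabla\Phi\,dX=\kappa_s\int_{B_1}\big(\lambda|x|^{-2s}+h\big)\Tr U\Tr\Phi\,dx
\]
for all $\Phi\in C_c^\infty(B_1^+\cup(\Omega\cap B_1))$. By density, one may take any $\Phi\in H^1(B_1^+,t^{1-2s})$ which vanishes near $|X|=1$ and has trace in $\D_0(\Omega)$.

We begin with cones. Let $\omega\subseteq S$ be \emph{any} nonempty open set, and assume
\begin{equation}\label{cone}
\Omega\cap B_1=\{r\theta:0<r<1,\ \theta\in\omega\}.
\end{equation}
Put $L^2_+=L^2(\mathbb S^N_+,\theta_{N+1}^{1-2s})$ and $H^1_+=H^1(\mathbb S^N_+,\theta_{N+1}^{1-2s})$. Let $V_\omega$ consist of the $\psi\in H^1_+$ whose trace belongs to the closure of $C_c^\infty(\omega)$ in $H^s(S)$. For each $\lambda\in\R$ the form
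\begin{equation}\label{form}
\int_{\mathbb S^N_+}\theta_{N+1}^{1-2s}|\nabla\psi|^2-\kappa_s\lambda\int_S|\Tr\psi|^2,\qquad\psi\in V_\omega,
\end{equation}
has eigenvalues $\mu_1\le\mu_2\le\dots\to+\infty$ in $L^2_+$, with an orthonormal basis of real eigenfunctions $\psi_j$. We call $\lambda$ \emph{resonant} if $-\sigma^2$ is an eigenvalue. This does not happen under (d). Our assumption on $h$ is
\begin{equation}\label{dini}
\sum_{i\ge0}\e_i<\infty,\qquad
\e_i:=\|h\|_{L^{N/(2s)}(\{e^{-i-1}<|x|<e^{-i}\})}\times
\begin{cases}1&\text{if $\lambda$ is not resonant},\\ 1+i&\text{if $\lambda$ is resonant}.\end{cases}
\end{equation}
It holds if $h\in L^p(B_1)$ with $p>N/(2s)$, since then $\e_i$ decays exponentially.

\begin{theorem}\label{thmU}
Let $s\in(0,1)$ and $\lambda\in\R$, and assume \eqref{cone} and \eqref{dini}. If $U\not\equiv0$ is a weak solution to \eqref{ext}, there are an eigenvalue $\mu>-\sigma^2$ of \eqref{form} and an eigenfunction $\Psi=\sum_{\mu_j=\mu}\beta_j\psi_j\ne0$ such that, with $\gamma=\sqrt{\sigma^2+\mu}-\sigma$,
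\begin{equation}\label{asym}
\rho^{-\gamma}U(\rho X)\to|X|^\gamma\Psi(X/|X|)\quad\text{in $H^1(B_1^+,t^{1-2s})$ as $\rho\to0^+$}.
\end{equation}
With $\nu=\gamma+\sigma$, the coefficients are given, for every $R\in(0,1)$, by
\begin{equation}\label{beta}
\beta_j=R^{-\gamma}\big(U(R\,\cdot),\psi_j\big)_{L^2_+}
+\frac{\kappa_s}{2\nu}\int_{B_R}\big(|x|^{-2\nu}-R^{-2\nu}\big)|x|^\gamma\,h\,\Tr U\,\Tr\psi_j\Big(\frac x{|x|}\Big)\,dx.
\end{equation}
\end{theorem}

\begin{theorem}\label{thmu}
Under the same assumptions, let $u\not\equiv0$ be a weak solution to \eqref{eq}. Then, for some $\gamma$ and $\Psi$ as above,
\[
\rho^{-\gamma}u(\rho x)\to|x|^\gamma\Tr\Psi(x/|x|)\not\equiv0\quad\text{in $H^s(B_1)$ as $\rho\to0^+$}.
\]
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{DFV24}. Indeed, \eqref{asym} implies that the Almgren frequency tends to $\gamma$, and an integration by parts turns \eqref{beta} into the formula given there. The range $p>N/(2s)$ is optimal in every cone, by Remark \ref{sharp}.

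We write $O(r^\infty)$ for a quantity which is $O(r^k)$ for all $k$ as $r\to0^+$. We say that $u$ \emph{vanishes to infinite order} at $0$ if $\|u\|_{L^2(B_r)}=O(r^\infty)$, and likewise for $U$ with the weighted norm.

\begin{corollary}
Assume \eqref{cone} and \eqref{dini}. A weak solution to \eqref{eq} or \eqref{ext} which vanishes to infinite order at $0$ is identically zero.
\end{corollary}

We turn to general open sets. Some thickness is needed for a trivial reason: if $|\Omega\cap B_r|=O(r^\infty)$, then every solution vanishes to infinite order, by H\"older's inequality. We assume only that
\begin{equation}\label{thick}
\text{there are $M>1$ and points $0\ne x_j\to0$ such that }B(x_j,|x_j|^M)\subset\Omega.
\end{equation}
This holds at all boundary points of Lipschitz domains, of domains with H\"older boundary and of domains with interior corkscrews. It implies no regularity of $\partial\Omega$.

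\begin{theorem}\label{thmopen}
Let $0<s\le1/2$, let $\Omega$ be an open set satisfying \eqref{thick}, and let $\lambda\in\R$ and $h\in L^{N/(2s)}(B_1)$. If $s=1/2$, assume also that $\lambda|x|^{-1}+h\le C|x|^{\delta-1}$ for some $C,\delta>0$. Then every weak solution to \eqref{eq} which vanishes to infinite order at $0$ is identically zero in $\R^N$.
\end{theorem}

\begin{theorem}\label{thmcounter}
Let $1/2<s<1$ and $N\ge2$. There are an open set $\Omega$ and a weak solution $u\not\equiv0$ to \eqref{eq}, with $\lambda=0$ and $h=0$, which vanishes to infinite order at $0$. The set $\Omega$ is obtained from $B_1\setminus\{0\}$ by removing pairwise disjoint closed balls which accumulate only at $0$. It has density one at $0$ and contains annuli $\{\delta_n<|x|<4\delta_n\}$ with $\delta_n\to0$; in particular it satisfies \eqref{thick}.
\end{theorem}

Thus $(-\Delta)^s$ has the boundary strong unique continuation property in all sets satisfying \eqref{thick} if and only if $s\le1/2$. We do not settle the case of general Lipschitz domains for $s>1/2$, nor that of potentials which are merely in $L^{N/(2s)}$ for $s\ge1/2$.

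The positive results rest on one observation. A bound on the \emph{argument} of the Mellin symbol of $(-\Delta)^s$ gives a lower bound for a quadratic form, and such a bound remains valid on every subspace, whatever the Dirichlet set may be. On cones this yields spectral cluster estimates for the traces of the $\psi_j$, derived from those of Sogge \cite{So} on the whole sphere. We sum them as in Jerison's proof of the Carleman inequality \cite{J}, and conclude with Levinson's method of asymptotic integration \cite{L}. For $s\le1/2$ the same observation shows that $(-\Delta)^s$ is positive with respect to certain arbitrarily singular power weights. Weighted positivity of $(-\Delta)^s$, with the fundamental solution as weight, was studied by Eilertsen \cite{E}, following Maz'ya.

The threshold has a simple explanation. For $\lambda=0$ the exponents $\gamma$ of every cone lie in the intervals $[n,n+2s]$, $n=0,1,\dots$, and consecutive intervals overlap exactly when $s>1/2$. Our counterexample uses the overlap to pass from each order of vanishing to the next. The exchange of dominant modes goes back to Pli\'s \cite{Pl} and Meshkov \cite{M}. The replacement of a nonnegative potential by small holes is due to Cioranescu and Murat \cite{CiM}; see \cite{CM} for the fractional case.

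\subsection*{Structure of the paper}
Section \ref{s2} contains the estimates on the symbol and two Sobolev inequalities with a large parameter. Theorems \ref{thmU} and \ref{thmu} are proved in Section \ref{s3}, Theorem \ref{thmopen} in Section \ref{s4}, and Theorem \ref{thmcounter} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

We use the antilocality of the fractional Laplacian \cite[Theorem 1.2]{GSU}: if $u\in H^r(\R^N)$ for some $r\in\R$, and $u=(-\Delta)^su=0$ in a nonempty open set, then $u\equiv0$. Applying this to $\nabla u$, we see that it also holds when $u$ is the sum of an element of $\D$ and a compactly supported distribution.

\subsection{Cylindrical coordinates}
For a function $\phi$ on $S$, let $\phi_k$ be its projection on the spherical harmonics of degree $k$. If $Y$ is such a harmonic and $|\re z|<\sigma$, then
\begin{equation}\label{homog}
(-\Delta)^s\big(|x|^{z-\sigma}Y\big)=m_k(z)|x|^{z-\sigma-2s}Y,
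\end{equation}
where
\begin{equation}\label{symbol}
m_k(z)=2^{2s}\,\Theta\Big(\frac{k+\sigma+z}2\Big)\Theta\Big(\frac{k+\sigma-z}2\Big),\qquad
\Theta(\zeta)=\frac{\Gamma(\zeta+s)}{\Gamma(\zeta)}.
\end{equation}
This is the classical Mellin diagonalization of $(-\Delta)^s$; see for instance \cite{Y,DG}.

Write $x=e^{-y}\theta$ with $(y,\theta)\in\mathcal Z=\R\times S$, and set
\begin{equation}\label{cyl}
v=|x|^\sigma u,\qquad f=|x|^{\sigma+2s}(-\Delta)^su,\qquad H=|x|^{2s}h,\qquad
\hat v(z)=\int_\R e^{zy}v(y,\cdot)\,dy.
\end{equation}
Then $\hat f_k(\ii\eta)=m_k(\ii\eta)\hat v_k(\ii\eta)$ for $\eta\in\R$, and $m_k(\ii\eta)\asymp(1+k+|\eta|)^{2s}$. Thus $u\mapsto v$ is an isomorphism of $\D$ onto $H^s(\mathcal Z)$, we have $f\in H^{-s}(\mathcal Z)$, and $(u,\tilde u)_\D=\langle f,\tilde v\rangle$. The change of variables preserves the $L^q$ norm of $u$ and the $L^{N/(2s)}$ norm of $h$.

The trace maps $H^1_+$ boundedly onto $H^s(S)$, and hence compactly into $L^2(S)$. Therefore
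\begin{equation}\label{ehrling}
\|\Tr\psi\|_2^2\le\e\|\nabla\psi\|_{L^2_+}^2+C_\e\|\psi\|_{L^2_+}^2\quad\text{for every }\e>0.
\end{equation}
Together with the compactness of $H^1_+\subset L^2_+$, this justifies the description of the spectrum of \eqref{form} for every $\lambda$. On complex-valued functions, put
\[
\mathfrak b_z(\Phi,\Phi')=\int_{\mathbb S^N_+}\theta_{N+1}^{1-2s}\big(\nabla\Phi\cdot\nabla\overline{\Phi'}+(\sigma^2-z^2)\Phi\overline{\Phi'}\big).
\]

\begin{lemma}\label{dtn}
Let $z^2\notin[\sigma^2,\infty)$, and let $\Phi\in H^1_+$ satisfy $\mathfrak b_z(\Phi,\cdot)=0$ on $\ker\Tr$. Then, with $\phi=\Tr\Phi$,
\[
\mathfrak b_z(\Phi,\Phi)=\kappa_s\sum_km_k(z)\|\phi_k\|_2^2.
\]
\end{lemma}

\begin{proof}
A unimodular multiple of $\mathfrak b_z$ is coercive. So each $\phi\in H^s(S)$ has exactly one such extension $\Phi$, and $\mathfrak b_z(\Phi,\Phi')$ is a bounded form in $\phi$ and $\Tr\Phi'$, holomorphic in $z$. By rotation invariance it acts as a scalar on the harmonics of each degree $k$.

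For $U$ on $\R^{N+1}_+$ and $W=|X|^\sigma U$, the energy $\int t^{1-2s}|\nabla U|^2$ equals $\frac1{2\pi}\int\mathfrak b_{\ii\eta}(\hat W(\ii\eta),\hat W(\ii\eta))\,d\eta$. Its minimum under the constraint $\Tr U=u$ is $\kappa_s\|u\|_\D^2$, by \cite{CS}. Minimizing for each $\eta$ shows that the scalar is $\kappa_sm_k(z)$ on the imaginary axis. The lemma follows by analytic continuation.
\end{proof}

\subsection{Modulus and argument of the symbol}
Put
\[
Q_k(z)=(1+k+|z|)^s(1+|k-z|)^s,\qquad \mathcal T=\Big\{\frac{N+1}2+n:n=0,1,2,\dots\Big\}.
\]

\begin{lemma}\label{lemsymbol}
Let $z=\tau+\ii\eta$ with $\tau>0$ and $\eta\ne0$. There is $c=c(N,s)>0$ such that, for all $k$:
\begin{itemize}
\item[\rm(i)] $|m_k(z)|\ge c\min\{1,\dist(z,\sigma+\Z)\}\,Q_k(z)$;
\item[\rm(ii)] if $\eta=1$, then $0\le-\arg m_k(z)\le\pi-(1-s)$;
\item[\rm(iii)] if $s<1/2$ and $\tau\in\mathcal T$, then $\re m_k(z)\ge c\,Q_k(z)$;
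\item[\rm(iv)] if $s=1/2$ and $\tau\in\mathcal T$, then $\re m_k(z)\ge c\min\{1,\eta^2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
By conjugation we may take $\eta>0$. Stirling's formula gives $|\Theta(\zeta)|\asymp(1+|\zeta|)^s$ in each half plane $\re\zeta\ge c_0>0$. For $\re\zeta\le(1-s)/2$ we use the reflection formula
\begin{equation}\label{refl}
\Theta(\zeta)=\frac{\sin\pi\zeta}{\sin\pi(\zeta+s)}\,\Theta(1-s-\zeta).
\end{equation}
The quotient of sines has modulus at least $c\min\{1,\dist(\zeta,\Z)\}$. This proves (i).

Let $a=k+N/2$. Euler's product for $\Gamma$ gives
\[
m_k(z)=m_k(0)\prod_{j\ge0}\frac{1-z^2/(a+2j-s)^2}{1-z^2/(a+2j+s)^2},\qquad m_k(0)>0.
\]
With $P_\eta(t)=\eta/(t^2+\eta^2)$, we have $\frac d{dt}\arg(t^2-z^2)=P_\eta(t-\tau)-P_\eta(t+\tau)>0$ for $t>0$. Hence $m_k(z)=|m_k(z)|e^{-\ii\vartheta}$, where
\begin{equation}\label{angle}
0<\vartheta\le\int_{\Sigma}P_\eta(t-\tau)\,dt,\qquad\Sigma=\bigcup_{j\ge0}[a+2j-s,a+2j+s].
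\end{equation}
Now $\int_\R P_\eta=\pi$, the set $[\tau-1,\tau+1]\setminus\Sigma$ has measure at least $2-2s$, and $P_1\ge1/2$ on $[-1,1]$. This proves (ii).

Let $s\le1/2$ and $\tau\in\mathcal T$, so that $\tau-a\in\frac12+\Z$. Reflection about $\tau$ maps $\Sigma'=a+2\Z+[-s,s]$ onto $\Sigma'+1$, and these two sets meet in a null set. Therefore
\[
\int_{\Sigma'}P_\eta(t-\tau)\,dt=\frac12\int_{1/2-s}^{1/2+s}\sum_{l\in\Z}P_\eta(t+l)\,dt\le\pi s.
\]
The inequality holds because the sum equals $\pi\sinh(2\pi\eta)/(\cosh2\pi\eta-\cos2\pi t)$, which has integral $\pi$ on $[0,1]$ and increases there with $|t-\frac12|$. Thus $\vartheta\le\pi s$. Since $\dist(\tau,\sigma+\Z)=\frac12-s$, (iii) follows from (i).

If $s=1/2$, we also use the intervals in $\Sigma'\setminus\Sigma$. With $d=1+|k-z|$,
\[
\frac\pi2-\vartheta\ge\int_{\Sigma'\setminus\Sigma}P_\eta(t-\tau)\,dt\ge c\sum_{j\ge1}\frac\eta{(d+j)^2}\ge\frac{c\eta}d.
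\]
By (i), $|m_k(z)|\ge c\min\{1,\eta\}d$. This proves (iv).
\end{proof}

\subsection{Sobolev inequalities with a large parameter}

\begin{lemma}\label{lemsob}
There is $C=C(N,s)$ such that, for all $\tau\ge1$, $\phi\in H^s(S)$ and $w\in H^s(\mathcal Z)$,
\begin{align}
\|\phi\|_{L^q(S)}^2&\le C\tau^{-2s/N}\sum_kQ_k(\tau)\|\phi_k\|_2^2,\label{sob1}\\
\tau^s\|w\|_{L^2(\mathcal Z)}^2+\|w\|_{L^q(\mathcal Z)}^2&\le C\sum_k\int_\R Q_k(\tau+\ii\eta)\|\hat w_k(\ii\eta)\|_2^2\,d\eta.\label{sob2}
\end{align}
\end{lemma}

\begin{proof}
For $k\ge2\tau$ we have $Q_k(\tau)\asymp k^{2s}$. For these frequencies \eqref{sob1} follows from the embedding $H^{s-s/N}(S)\subset L^q(S)$.

For the others we use Sogge's estimate \cite{So}
\[
\|\phi_k\|_{q_*}\le C(1+k)^{\frac12-\frac1N}\|\phi_k\|_2,\qquad q_*=\frac{2N}{N-2},
\]
which is trivial for $N=2$, $q_*=\infty$. Let $\Pi_j$, $j\ge0$, be the projection on the degrees $k<2\tau$ with $2^j\le1+|k-\tau|<2^{j+1}$. By Cauchy--Schwarz, $\|\Pi_j\|_{2\to q_*}\le C2^{j/2}\tau^{1/2-1/N}$.

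Let $\ell^\alpha_p$ be the space of sequences $(\phi^j)$ in $L^2(S)$ with $(2^{j\alpha}\|\phi^j\|_2)\in\ell^p$. The map $(\phi^j)\mapsto\sum_j\Pi_j\phi^j$ has norm at most $1$ from $\ell^0_1$ to $L^2$, and at most $C\tau^{1/2-1/N}$ from $\ell^{1/2}_1$ to $L^{q_*}$. By \cite[Theorems 5.6.1 and 5.3.1]{BL},
\[
(\ell^0_1,\ell_1^{1/2})_{s,2}=\ell_2^{s/2},\qquad(L^2,L^{q_*})_{s,2}=L^{q,2}\subset L^q.
\]
So the map has norm at most $C\tau^{s/2-s/N}$ from $\ell_2^{s/2}$ to $L^q$. Taking $\phi^j=\Pi_j\phi$ completes the proof of \eqref{sob1}.

The $L^2$ part of \eqref{sob2} follows from $Q_k(\tau+\ii\eta)\ge Q_k(\tau)\ge\tau^s$. For the $L^q$ part, split $w$ according to $|\eta|>\tau$ or $|\eta|\le\tau$. In the first range $Q_k(\tau+\ii\eta)\ge c(1+k+|\eta|)^{2s}$, and we use $H^s(\mathcal Z)\subset L^q(\mathcal Z)$. In the second, let $\mathcal H$ be the Hilbert space with squared norm $\sum_kQ_k(\tau)\|\phi_k\|_2^2$. Bernstein's inequality gives $\|w\|_{L^q(\R;\mathcal H)}\le C\tau^{s/N}\|w\|_{L^2(\R;\mathcal H)}$, and \eqref{sob1} cancels the factor $\tau^{s/N}$.
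\end{proof}

\section{Spectral clusters and asymptotics at conical points}\label{s3}

In this section we assume \eqref{cone}, and constants may depend on $N,s,\lambda,\omega$. Put $\nu_j^2=\sigma^2+\mu_j$, with $\nu_j>0$ when $\nu_j^2>0$. An inequality involving $\nu_j$ includes the assertion that $\nu_j$ is real. For $\phi\in L^{q'}(S)$ write $\langle\phi,\psi_j\rangle=\int_S\phi\Tr\psi_j$.

\subsection{Traces of spectral clusters}

\begin{proposition}\label{cluster}
For all integers $n\ge1$ and all $G\in L^{q'}(S)$,
\[
\sum_{n\le\nu_j<n+1}|\langle G,\psi_j\rangle|^2\le Cn^{1-2s/N}\|G\|_{q'}^2.
\]
Equivalently, $\|\Tr\psi\|_q^2\le Cn^{1-2s/N}\|\psi\|_{L^2_+}^2$ on the span of these $\psi_j$.
\end{proposition}

\begin{proof}
Since $H^s(S)\subset L^q(S)$, we may assume that $n$ is large. We may also take $G$ real. Let $z=n+\ii$. As $z^2$ is not real, there is $\Phi$ in the complexification of $V_\omega$ such that
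\[
\mathfrak b_z(\Phi,\Phi')-\kappa_s\lambda\int_S\Tr\Phi\,\overline{\Tr\Phi'}=\kappa_s\int_SG\,\overline{\Tr\Phi'}\quad\text{for all }\Phi'\in V_\omega,
\]
namely $\Phi=\kappa_s\sum_j(\nu_j^2-z^2)^{-1}\langle G,\psi_j\rangle\psi_j$. Let $\phi=\Tr\Phi$. Since $\ker\Tr\subset V_\omega$, Lemma \ref{dtn} applies, and the choice $\Phi'=\Phi$ gives
\[
\sum_km_k(z)\|\phi_k\|_2^2-\lambda\|\phi\|_2^2=\int_SG\bar\phi.
\]
By Lemma \ref{lemsymbol}(ii), all the $m_k(z)$ lie in a fixed sector of opening less than $\pi$. By (i), the sum therefore has modulus at least $c\sum_kQ_k(n)\|\phi_k\|_2^2$. Since $Q_k(n)\ge n^s$, the term in $\lambda$ can be absorbed. Using \eqref{sob1}, we obtain $\|\phi\|_q\le Cn^{-2s/N}\|G\|_{q'}$. Hence
\[
\kappa_s\sum_j\frac{2n\,|\langle G,\psi_j\rangle|^2}{|\nu_j^2-z^2|^2}=\im\int_SG\phi\le Cn^{-2s/N}\|G\|_{q'}^2.
\]
It remains to note that $|\nu_j^2-z^2|\le Cn$ when $n\le\nu_j<n+1$.
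\end{proof}

\subsection{Green operators}
Let $\tau_0=0$, and let $\tau_1<\tau_2<\dots$ be the distinct positive values of the $\nu_j$. We use two fundamental solutions of $-\partial_y^2+\nu_j^2$:
\[
G_j^+(y)=\frac{e^{-\nu_j|y|}}{2\nu_j}\quad(\text{for }\nu_j>0),\qquad
G_j^-(y)=\frac{\sinh\nu_jy}{\nu_j}\,\mathbf 1_{\{y<0\}},
\]
where the last quotient means $y$ if $\nu_j=0$. For $l\ge0$ define
\[
\mathcal G_l(y)\phi=\sum_{\nu_j^2\le\tau_l^2}G_j^-(y)\langle\phi,\psi_j\rangle\psi_j+\sum_{\nu_j>\tau_l}G_j^+(y)\langle\phi,\psi_j\rangle\psi_j.
\]
Let $Z_i=(i,i+1)\times S$, and let $*$ denote convolution in $y$. The next lemma requires no lower bound on the gaps $\tau_{l+1}-\tau_l$.

\begin{lemma}\label{green}
Let $\tau\in[\tau_l,\tau_{l+1}]$. If the terms with $\nu_j=0$ are omitted, then
\begin{equation}\label{kernel}
\|e^{\tau y}\mathcal G_l(y)\|_{L^{q'}(S)\to L^2_+}\le C,\qquad
\|e^{\tau y}\Tr\mathcal G_l(y)\|_{L^{q'}(S)\to L^q(S)}\le C\big(1+|y|^{\frac{2s}N-1}\big).
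\end{equation}
With all terms included, for $i,i'\ge0$ and $\phi$ supported in $Z_{i'}$,
\begin{equation}\label{carl}
\|e^{\tau y}(\Tr\mathcal G_l*\phi)\|_{L^q(Z_i)}\le C\|e^{\tau y}\phi\|_{L^{q'}(Z_{i'})},
\end{equation}
with an extra factor $1+i'$ on the right if $\lambda$ is resonant. The constants do not depend on $l,\tau,i,i'$.
\end{lemma}

\begin{proof}
If $\nu_j>0$, the $j$th coefficient of $e^{\tau y}\mathcal G_l(y)$ has modulus at most $e^{-|\nu_j-\tau||y|}/(2\nu_j)$. If $\nu_j^2<0$, it has modulus at most $1/|\nu_j|$. So the finitely many terms with $0\ne\nu_j^2<1$ are uniformly bounded.

We group the other terms into clusters and apply Proposition \ref{cluster}. By orthogonality, the square of the first norm is at most $C+C\sum_nn^{-2}n^{1-2s/N}<\infty$. The second norm is at most
\[
C+C\sum_{n\ge1}n^{-2s/N}e^{-|y|\dist(\tau,[n,n+1])}\le C+C\sum_{n\ge1}n^{-2s/N}e^{-|y|(n-2)_+/2},
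\]
by the rearrangement inequality. This proves \eqref{kernel}.

Since $1/q'-1/q=2s/N$, \eqref{carl} follows from the one-dimensional Hardy--Littlewood--Sobolev inequality. For the terms with $\nu_j=0$ we use $e^{\tau(y-y')}|G_j^-(y-y')|\le y'$ for $y,y'>0$.
\end{proof}

\subsection{Asymptotic integration}

\begin{proof}[Proof of Theorem \ref{thmU}]
\emph{Step 1: reduction to ordinary differential equations.}
Let $W(y,\theta)=e^{-\sigma y}U(e^{-y}\theta)$. By Hardy's inequality \cite[Lemma 2.4]{FF}, $U\mapsto W$ is an isomorphism of $H^1(B_1^+,t^{1-2s})$ onto $H^1((0,\infty)\times\mathbb S^N_+,\theta_{N+1}^{1-2s})$. Also $v=\Tr W\in L^q((0,\infty)\times S)$. Since $H^s(\mathcal Z)\subset L^2(\R;H^s(S))$, the Dirichlet condition gives $W(y)\in V_\omega$ for a.e.\ $y$. With $F=\kappa_sHv\mathbf 1_{\{y>0\}}$, the weak formulation reads
\begin{equation}\label{weakW}
\iint\theta_{N+1}^{1-2s}\big(\partial_yW\partial_y\Phi+\nabla_\theta W\cdot\nabla_\theta\Phi+\sigma^2W\Phi\big)=\int_{\mathcal Z}(\kappa_s\lambda v+F)\Tr\Phi.
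\end{equation}
Put $c_j=(W,\psi_j)_{L^2_+}\in H^1(0,\infty)$ and $F_j=\langle F,\psi_j\rangle$. Testing with $\chi(y)\psi_j$, $\chi\in C_c^\infty(0,\infty)$, gives $-c_j''+\nu_j^2c_j=F_j$. By \eqref{dini} we have $F_j\in L^1$, and also $yF_j\in L^1$ in the resonant case. Since $c_j\to0$ at infinity, for $y>0$ we get
\begin{equation}\label{ode}
c_j=G_j^-*F_j\quad\text{if }\nu_j^2\le0,\qquad c_j=G_j^+*F_j+b_je^{-\nu_jy}\quad\text{if }\nu_j>0,
\end{equation}
with constants $b_j$. By \eqref{kernel} and the boundedness of $W(y)$ in $L^2_+$, we have $\sum b_j^2<\infty$.

\emph{Step 2: improvement of the decay.}
For an integer $y_0\ge1$, let $\mathcal X_\tau$ be the space of functions on $(y_0,\infty)\times S$ with finite norm $\sup_{i\ge y_0}\|e^{\tau y}\phi\|_{L^q(Z_i)}$. Set
\[
T_l\phi=\Tr\mathcal G_l*(\kappa_sH\phi\mathbf 1_{\{y>y_0\}}).
\]
By \eqref{carl} and H\"older's inequality, for $\tau\in[\tau_l,\tau_{l+1}]$ the norm of $T_l$ on $\mathcal X_\tau$ is at most $C\sum_{i\ge y_0}\e_i$. We fix $y_0$, independently of $l$, so that this is at most $1/2$.

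Consider the statement
\[
(\mathrm P_l)\qquad v\in\mathcal X_{\tau_l},\quad\text{and}\quad c_j=G_j^-*F_j\ \text{ whenever }\nu_j^2\le\tau_l^2.
\]
We know that $(\mathrm P_0)$ holds. Assume $(\mathrm P_l)$ and put $\nu=\tau_{l+1}$. Then
\[
W=\mathcal G_l*F+\sum_{\nu_j\ge\nu}b_je^{-\nu_jy}\psi_j.
\]
We may take traces cluster by cluster. Indeed, the expansion of $W(y)$ converges in $V_\omega$ for a.e.\ $y$, and the proof of Lemma \ref{green} dominates the partial sums of the kernel. Thus $v=T_lv+R_l$ for $y>y_0$, where
\[
R_l=\Tr\mathcal G_l*(F\mathbf 1_{\{y<y_0\}})+\sum_{\nu_j\ge\nu}b_je^{-\nu_jy}\Tr\psi_j.
\]
By \eqref{carl} and Proposition \ref{cluster},
\[
\|R_l\|_{\mathcal X_\nu}\le Ce^{\nu y_0}+C\sum_{n>\nu-1}(1+n)^{1/2}e^{-(n-\nu)_+}\le Ce^{\nu y_0}.
\]
The Neumann series $\sum_mT_l^mR_l$ converges to $v$ in $\mathcal X_{\tau_l}$, and it also converges in $\mathcal X_\nu$. Hence
\begin{equation}\label{decay}
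\|v\|_{\mathcal X_{\tau_{l+1}}}\le Ce^{\tau_{l+1}y_0},
\end{equation}
where $C$ depends on $U$ but not on $l$. In particular $e^{\nu y}F\in L^1(\R;L^{q'}(S))$. If $\nu_j=\nu$, then $G_j^+-G_j^-=e^{-\nu y}/(2\nu)$, so that \eqref{ode} becomes
\begin{equation}\label{lead}
c_j=G_j^-*F_j+\beta_je^{-\nu y}
\end{equation}
for some constants $\beta_j$. If all these constants vanish, $(\mathrm P_{l+1})$ holds.

Suppose that $(\mathrm P_l)$ holds for all $l$. Letting $l\to\infty$ in \eqref{decay} gives $v=0$ for $y>y_0$. Then $F$ and all the functions $c_j=G_j^-*F_j$ vanish there. So $U$ vanishes near $0$, and $U\equiv0$ because it is analytic in $B_1^+$. This is excluded. Hence there is $l$ such that $(\mathrm P_l)$ holds and $\Psi=\sum_{\nu_j=\nu}\beta_j\psi_j\ne0$, where $\nu=\tau_{l+1}$.

\emph{Step 3: convergence.}
We have
\[
W^\flat:=W-e^{-\nu y}\Psi=\mathcal G_{l+1}*F+\sum_{\nu_j>\nu}b_je^{-\nu_jy}\psi_j.
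\]
By \eqref{kernel} with $\tau=\tau_{l+1}$ and $\tau=\tau_{l+2}$, the norm of $e^{\nu y}\mathcal G_{l+1}(y):L^{q'}(S)\to L^2_+$ is bounded on $\R$ and tends to $0$ as $y\to+\infty$. This includes the terms with $\nu_j=0$, because $\nu>0$. Dominated convergence gives $\|W^\flat(y)\|_{L^2_+}=o(e^{-\nu y})$.

The function $W^\flat$ solves \eqref{weakW}, with $\Tr W^\flat$ in place of $v$ and with the same $F$, and $\|F\|_{L^{q'}(Z_i)}=o(e^{-\nu i})$. Test with $\chi^2W^\flat$, where $\chi(y)$ equals $1$ on $(i,i+1)$ and is supported in $(i-1,i+2)$. By \eqref{ehrling} and the Sobolev trace inequality, the $H^1$ norm of $W^\flat$ on $\{i<y<i+1\}$ is $o(e^{-\nu i})$. Summing, its norm on $\{y>T\}$ is $o(e^{-\nu T})$. This is \eqref{asym}, with $\rho=e^{-T}$ and $\gamma=\nu-\sigma$. Finally, \eqref{beta} is \eqref{lead} at $y=-\log R$, written in the variable $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmu}]
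The extension of $u$ is analytic and nonzero in $\R^{N+1}_+$, so Theorem \ref{thmU} applies to it. We take traces in \eqref{asym}. If $\Tr\Psi=0$, then $|X|^\gamma\Psi$ solves the first equation in \eqref{ext} with zero trace and zero conormal derivative on the open set $\Omega\cap B_1$. By weak unique continuation for this equation \cite[Section 2]{R}, it vanishes identically, which contradicts $\Psi\ne0$.
\end{proof}

\begin{remark}\label{sharp}
Let $\lambda=0$ and $h=-|x|^{-2s}(1+|\log|x||)^{-1}\in L^{N/(2s)}(B_1)$. In every cone, \eqref{ext} has nonzero solutions by the Lax--Milgram theorem, and none of them satisfies \eqref{asym}. Indeed, assume \eqref{asym} and put $c=(W,\Psi)_{L^2_+}$. Then $A=e^{\nu y}(\nu c-c')$ has bounded averages on unit intervals. On the other hand,
\[
A'=-\kappa_s(1+y)^{-1}e^{\nu y}\langle v,\Psi\rangle,
\]
and $e^{\nu y}\langle v,\Psi\rangle-\|\Tr\Psi\|_2^2$ tends to $0$ in $L^2(i,i+1)$ as $i\to\infty$. Since $\Tr\Psi\ne0$, we get $A\to-\infty$, a contradiction.
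\end{remark}

\section{Weighted positivity and arbitrary open sets}\label{s4}

Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and let $\chi_r=\chi(\cdot/r)$. By scaling, multiplication by $\chi_r$ is bounded on $\D$ uniformly in $r$. We first show that $(-\Delta)^su$ vanishes to infinite order as well, including its part outside $\Omega$.

\begin{lemma}\label{flat}
Let $s\in(0,1)$ and assume \eqref{thick}. Let $u$ be a weak solution to \eqref{eq} which vanishes to infinite order at $0$, and let $g=(-\Delta)^su$. Then
\begin{equation}\label{flat2}
\|\chi_ru\|_\D+\|\chi_rg\|_{\D^*}=O(r^\infty).
\end{equation}
\end{lemma}

\begin{proof}
With $C_{N,s}$ the constant in the singular integral defining $(-\Delta)^s$,
\[
\|\chi_ru\|_\D^2=(u,\chi_r^2u)_\D+\frac{C_{N,s}}2\iint\frac{(\chi_r(x)-\chi_r(\xi))^2}{|x-\xi|^{N+2s}}u(x)u(\xi)\,dx\,d\xi.
\]
By Young's inequality, the double integral is at most $Cr^{-2s}\|u\|_{L^{q'}(B_{2r})}\|u\|_q=O(r^\infty)$. By the equation,
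\[
(u,\chi_r^2u)_\D\le O(r^\infty)+C\|h\|_{L^{N/(2s)}(B_{2r})}\|\chi_ru\|_\D^2.
\]
For small $r$ we absorb the last term and obtain $\|\chi_ru\|_\D=O(r^\infty)$.

In $B_{r/2}$ we have $g=(-\Delta)^s(\chi_ru)+G_r$, where
\[
G_r(x)=-C_{N,s}\int\frac{(1-\chi_r(\xi))u(\xi)}{|x-\xi|^{N+2s}}\,d\xi.
\]
Since $\int|\xi|^{-N-2s-l}|u|<\infty$ for all $l\ge0$, each derivative $\partial^\alpha G_r$ is bounded on $B_{r/2}$ uniformly in $r$. For the same reason $\partial^\alpha G_r(0)=c_\alpha+O(r^\infty)$ for some constants $c_\alpha$.

Take $r=4|x_j|$, and let $\phi$ be a standard mollifier of integral one supported in $B(x_j,|x_j|^M)\subset\Omega\cap B_{r/2}$. On this ball
\[
G_r=(\lambda|x|^{-2s}+h)\chi_ru-(-\Delta)^s(\chi_ru).
\]
The right-hand side is $O(r^\infty)$ in $\D^*$, by the Hardy and Sobolev inequalities, while $\|\partial^\alpha\phi\|_\D$ is bounded by a fixed power of $1/r$. Hence $\int\phi\,\partial^\alpha G_r\to0$ as $j\to\infty$. This integral is also $c_\alpha+O(r)$, so $c_\alpha=0$ for every $\alpha$. Taylor's formula now gives $\|G_r\|_{L^\infty(B_{r/2})}=O(r^\infty)$, and therefore $\|\chi_{r/4}g\|_{\D^*}=O(r^\infty)$.
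\end{proof}

\begin{proposition}[Weighted positivity]\label{positivity}
Let $u\in\D$ and $g=(-\Delta)^su$ satisfy \eqref{flat2}, and let $v,f$ be as in \eqref{cyl}. For $\tau\in\mathcal T$ put
\[
w=e^{\tau y}v,\qquad\mathcal E=\langle e^{\tau y}f,w\rangle=\big\langle(-\Delta)^su,|x|^{-2\tau}u\big\rangle.
\]
Then, with $c=c(N,s)>0$,
\begin{align}
\mathcal E&\ge c\big(\tau^s\|w\|_2^2+\|w\|_q^2\big)&&\text{if }s<1/2,\label{pos1}\\
\mathcal E&\ge c\,\|w(\cdot+1,\cdot)-w\|_2^2&&\text{if }s=1/2.\label{pos2}
\end{align}
\end{proposition}

\begin{proof}
Summing \eqref{flat2} over dyadic annuli, we see that $e^{\tau y}v\in H^s(\mathcal Z)$ and $e^{\tau y}f\in H^{-s}(\mathcal Z)$ for all $\tau\ge0$, with continuous dependence on $\tau$. So $\hat v_k$ and $\hat f_k$ are holomorphic in $\re z>0$. The function $\hat f_k-m_k\hat v_k$ is holomorphic in $0<\re z<\sigma$ and tends to $0$ in $L^2_{\rm loc}$ as $\re z\downarrow0$. Its extension by zero to $\re z\le0$ is therefore holomorphic, so it vanishes identically. Thus $\hat f_k=m_k\hat v_k$ as meromorphic functions in $\re z>0$. By Plancherel's theorem,
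\[
\mathcal E=\frac1{2\pi}\sum_k\int_\R\re m_k(\tau+\ii\eta)\,\|\hat w_k(\ii\eta)\|_2^2\,d\eta.
\]
Lemma \ref{lemsymbol}(iii) and \eqref{sob2} give \eqref{pos1}. Lemma \ref{lemsymbol}(iv) gives \eqref{pos2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmopen}]
By Lemma \ref{flat}, Proposition \ref{positivity} applies. Let $y_0\ge2$, and let $\zeta(y)$ be a smooth cutoff, equal to $0$ for $y\le y_0-1$ and to $1$ for $y\ge y_0$. The function $\zeta e^{2\tau y}v$ is the limit in $H^s(\mathcal Z)$ of its smooth truncations in $y$, so it is an admissible test function for \eqref{eq}. The multiplier $(1-\zeta)e^{2\tau y}$ has $C^1$ norm at most $C\tau e^{2\tau y_0}$. Hence
\begin{equation}\label{upper}
\mathcal E\le C\tau e^{2\tau y_0}+\int_{\{y>y_0\}}(\lambda+H)w^2,
\end{equation}
with $C$ independent of $\tau$.

Let $s<1/2$. The integral is at most $|\lambda|\|w\|_2^2+\|H\|_{L^{N/(2s)}(\{y>y_0\})}\|w\|_q^2$. Fix $y_0$ so large that the norm of $H$ is at most $c/2$, with $c$ as in \eqref{pos1}. Then $\|w\|_2^2\le C\tau e^{2\tau y_0}$ for all large $\tau\in\mathcal T$.

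Let $s=1/2$, so that $\lambda+H\le Ce^{-\delta y}$. For $i\ge0$, let $d_i$ be the $L^2$ norm of $w$ on $\{y_0+i-1<y<y_0+i\}$. Then $d_0\le Ce^{\tau y_0}$. By \eqref{pos2}, $\sum_i(d_{i+1}-d_i)^2\le C\mathcal E$, and so $d_i^2\le2d_0^2+Ci\,\mathcal E$. The integral in \eqref{upper} is thus at most $Ce^{-\delta y_0}(d_0^2+\mathcal E)$, with $C$ independent of $y_0$ and $\tau$. Fixing $y_0$ large, we get $\mathcal E\le C\tau e^{2\tau y_0}$, and then $d_i^2\le C(1+i)\tau e^{2\tau y_0}$.

In both cases, letting $\tau\to\infty$ in $\mathcal T$ gives $v=0$ for $y>y_0$. Then $u$ and $(-\Delta)^su$ vanish in the nonempty open set $\Omega\cap B_{e^{-y_0}}$. By antilocality, $u\equiv0$.
\end{proof}

\section{A counterexample for $s>1/2$}\label{s5}

Let $s>1/2$. We raise the order of vanishing one unit at a time, by inserting nonnegative potentials at very small scales and then replacing them by holes.

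Let $\mathcal P_n$ be the space of polynomials of degree at most $n$, and $E_n$ the subspace of homogeneous ones of degree $n$. We write $J_nu\in\mathcal P_n$ for the Taylor polynomial of $u$ at $0$, and $[u]_n\in E_n$ for its part of degree $n$.

Let $I=(-\Delta)^{-s}$ be the Riesz potential. Its kernel has the expansion
\[
\mathsf k(x,\xi)=c\,|x-\xi|^{-2\sigma}=\sum_{n\ge0}\mathsf k_n(x,\xi)\quad(|x|<|\xi|),\qquad
\mathsf k_n(x,\xi)=\frac{c\,|x|^n}{|\xi|^{n+2\sigma}}\,C_n^\sigma\Big(\frac{x\cdot\xi}{|x||\xi|}\Big),
\]
where $c=c(N,s)>0$, $C_n^\sigma$ is the Gegenbauer polynomial, and $\mathsf k_n(\cdot,\xi)\in E_n$. As a kernel on $S\times S$, $\mathsf k_n$ multiplies the harmonics of degree $k$ by a number $a_{n,k}$, and
\begin{equation}\label{ank}
a_{n,k}>0\ \text{ if }n-k\in\{0,2,4,\dots\},\qquad a_{n,k}=0\ \text{ otherwise}.
\end{equation}
This follows from the connection formula \cite[\S18.18]{DLMF}
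\[
C_n^\sigma=\sum_{0\le j\le n/2}\frac{(\sigma-\alpha)_j(\sigma)_{n-j}}{j!\,(\alpha+1)_{n-j}}\cdot\frac{\alpha+n-2j}\alpha\,C^\alpha_{n-2j},\qquad\alpha=\frac{N-2}2,
\]
read as a limit if $N=2$, because $\sigma-\alpha=1-s>0$.

\subsection{Prescribing Taylor polynomials}
In this section a \emph{potential} is a bounded nonnegative function with compact support in $\R^N\setminus\{0\}$. The letter $K$ denotes a finite, possibly empty, union of disjoint closed balls not containing $0$. Let $\D_K=\D_0(\R^N\setminus K)$, which is the space of all $u\in\D$ vanishing a.e.\ on $K$. For a potential $V$ and $F\in L^{q'}(\R^N)$, let $G_{K,V}F$ be the function $u\in\D_K$ such that
\[
(u,\phi)_\D+\int Vu\phi=\int F\phi\quad\text{for all }\phi\in\D_K.
\]
The operator $G_{K,V}$ is symmetric, and $\|G_{K,V}F\|_\D\le C(N,s)\|F\|_{q'}$.

We use standard interior regularity in the following form. A bounded family in $\D$ of solutions to $(-\Delta)^su+Vu=F$ in an open set, with $V$ and $F$ uniformly bounded there, is locally bounded in a H\"older norm. Where $V=F=0$, it is locally bounded in every $C^m$ norm. Weak convergence of such a family is therefore locally uniform, respectively smooth.

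The next lemma is a variant of the approximation theorems in \cite{DSV,GSU}.

\begin{lemma}\label{onto}
If $\mathcal B$ is an open ball whose closure does not meet $K\cup\{0\}$, then $\phi\mapsto J_nG_{K,V}\phi$ maps $C_c^\infty(\mathcal B)$ onto $\mathcal P_n$.
\end{lemma}

\begin{proof}
Write $G=G_{K,V}$. If the claim fails, there is a distribution $T\ne0$, supported at $0$, which annihilates all these functions $G\phi$. Let $\Gamma_0=\chi_rIT$, where $\overline{B_{2r}}$ misses $K$, $\supp V$ and $\overline{\mathcal B}$. Then $(-\Delta)^s\Gamma_0=T+\psi$, where $\psi$ is smooth and $O(|x|^{-N-2s})$. Since $G\phi$ is $s$-harmonic near $\supp\Gamma_0$,
\[
0=\langle\Gamma_0,(-\Delta)^sG\phi\rangle=\int\psi\,G\phi=\int\phi\,G\psi\quad\text{for all }\phi\in C_c^\infty(\mathcal B).
\]
So $G\psi=0$ in $\mathcal B$. The distribution $\Gamma_1=\Gamma_0-G\psi$ satisfies $(-\Delta)^s\Gamma_1=T+VG\psi$ outside $K$. Thus $\Gamma_1=(-\Delta)^s\Gamma_1=0$ in $\mathcal B$. Antilocality gives $\Gamma_1=0$, and hence $T=0$, a contradiction.
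\end{proof}

For a potential $P$ and $p\in\mathcal P_n$, the equation
\begin{equation}\label{block}
w+I(Pw)=p
\end{equation}
has the unique continuous solution $w=p-G_{\emptyset,P}(Pp)$. Given $e,e'\in E_n$, we write $e\to e'$ if there are $P$ and $p$ such that
\[
[p]_n=e,\qquad J_nw=e',
\]
and such that $P$ and $|w|$ have positive lower bounds on some ball $\mathcal B$. The last condition allows us to absorb a small source $\phi$ supported in $\mathcal B$, by replacing $P$ with $P-\phi/w$.

\subsection{Raising the order of vanishing}
Let $p_*=\re(x_1+\ii x_2)^n\in E_n$. The assumption $s>1/2$ is essential in the following lemma.

\begin{lemma}\label{kill}
There is $n_0\ge2$ such that $p_*\to0$ for all $n\ge n_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: two modes with the same potential.}
Write $r=|x|$. Let $Y_1=p_*|_S$ and $k_1=n$. Let $Y_2=1$, $k_2=0$ if $n$ is odd, and $Y_2=\theta_1$, $k_2=1$ if $n$ is even. Then $r^{n+1}Y_2\in E_{n+1}$. Put $M_k(b)=m_k(b+\sigma)$ and
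\[
b_1=n+s+\tfrac12\in(n+1,n+2s).
\]
Since $s>1/2$, we have $\Theta(-\frac{2s+1}4)<0$. So \eqref{symbol} gives $M_n(b_1)=-c_n$ with $c_n\asymp n^s$. For $b=n+1+2\delta\in[n+1,b_1]$, \eqref{refl} gives
\[
\Theta\Big(\frac{k_2-b}2\Big)=-\frac{\sin\pi\delta}{\sin\pi(s-\delta)}\,\Theta\Big(1-s+\frac{b-k_2}2\Big).
\]
Hence $M_{k_2}$ is continuous on $[n+1,b_1]$, vanishes at $n+1$, and satisfies $M_{k_2}(b_1)\le-cn^{2s}$. For large $n$ there is therefore $b_2\in(n+1,b_1)$ with $M_{k_2}(b_2)=-c_n$. We fix such an $n$; constants may now depend on it. Put
\[
\Xi=r^{b_1}Y_1+r^{b_2}Y_2,\qquad\varpi=r^{b_1}+r^{b_2}.
\]

Let $\mathcal R$ be the operator with kernel $\mathsf k-\sum_{l\le n+1}\mathsf k_l$. For $n+1<b<n+2$ and $|x|=1$, this kernel is absolutely integrable against $|\xi|^{b-2s}d\xi$. By scaling and rotation invariance,
\begin{equation}\label{Rbound}
|g|\le r^{-2s}\varpi\quad\Longrightarrow\quad|\mathcal Rg|\le C\varpi.
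\end{equation}
Moreover, $\mathcal R(r^{b-2s}Y)=r^bY/M_k(b)$ for $Y$ of degree $k$. To see this, start from the same identity for $I$, which holds for $-2\sigma<b<0$ by \eqref{homog}, and continue analytically in $b$. In this process the integral of $\mathsf k_l$ over $|\xi|>2|x|$ continues, for $b>l$, to minus its integral over $|\xi|<2|x|$.

\emph{Step 2: truncation.}
Define $A_i$ on $(0,1)$ and $D_i$ on $(1,\infty)$, for $i=1,2$, by
\[
c_n\mathcal R\big(\mathbf 1_{\{r>1\}}r^{b_i-2s}Y_i\big)=A_i(r)r^{b_i}Y_i,\qquad
c_n\mathcal R\big(\mathbf 1_{\{r<1\}}r^{b_i-2s}Y_i\big)=D_i(r)r^{b_i}Y_i.
\]
By the integrability of the kernel, these functions are bounded and $A_i(0^+)=D_i(\infty)=0$. By \eqref{ank},
\[
A_i(r)=c_n\sum_{l\ge n+2}\frac{a_{l,k_i}}{l-b_i}\,r^{l-b_i}\ge0.
\]
Fix $L>0$ such that $1+D_2(t)+Lt^{n+1-b_2}\ge1/2$ for all $t>1$. For large $R$ set
\[
\mathcal A=\{1/R<r<R\},\qquad g_0=-c_nr^{-2s}\Xi\,\mathbf 1_{\mathcal A},\qquad p^\sharp=LR^{n+1-b_2}r^{n+1}Y_2\in E_{n+1}.
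\]
In $\mathcal A$ we have
\[
\mathcal Rg_0+p^\sharp=\sum_{i=1,2}\big(1+A_i(r/R)+D_i(rR)\big)r^{b_i}Y_i+L(rR)^{n+1-b_2}r^{b_2}Y_2.
\]
Let $\kappa(r)=1+A_1(r/R)$ for $r\ge1$, and $\kappa(r)=1+D_2(rR)+L(rR)^{n+1-b_2}$ for $r<1$. Then $\kappa\ge1/2$ and
\begin{equation}\label{close}
\sup_{\mathcal A}\varpi^{-1}\big|\mathcal Rg_0+p^\sharp-\kappa\Xi\big|\to0\quad\text{as }R\to\infty.
\end{equation}
Indeed, the terms depending on $r/R$ tend to zero uniformly for $r\le R^{1/2}$, and those depending on $rR$ do so for $r\ge R^{-1/2}$. In the remaining ranges, $r^{b_2}=o(\varpi)$ for $r\ge R^{1/2}$, and $r^{b_1}=o(\varpi)$ for $r\le R^{-1/2}$.

By \eqref{ank} and parity, $[Ig_0]_n$ is a nonzero multiple of $p_*$, and only the second mode contributes to $[Ig_0]_{n+1}$. Hence
\begin{equation}\label{mom}
[Ig_0]_{n+1}-p^\sharp=O(R^{b_2-n-1})=o(R^{b_1-n-1})\quad\text{in }E_{n+1}.
\end{equation}

\emph{Step 3: the nodal set.}
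Let $g_1=-g_0\mathbf 1_{\{|\Xi|\le\e\varpi\}}$. Each function $tY_1+(1-t)Y_2$, $t\in[0,1]$, is analytic and not identically zero. By compactness in $t$, the measure of $\{\theta\in S:|\Xi(r\theta)|\le\e\varpi(r)\}$ tends to $0$ with $\e$, uniformly in $r$. Also $|g_1|\le c_n\e r^{-2s}\varpi$. By absolute continuity of the integral, there is a function $\eta(\e)\to0$, independent of $R$, such that
\begin{equation}\label{g1}
|\mathcal Rg_1|\le\e\eta(\e)\varpi,\qquad\|[Ig_1]_l\|\le\e\eta(\e)R^{b_1-l}\quad(l=n,n+1).
\end{equation}

\emph{Step 4: the moments.}
Fix a ball $\mathcal B_0$ with closure in $\{1/2<r<1,\ Y_1>0\}$. By Lemma \ref{onto}, \eqref{mom} and \eqref{g1}, there is $\phi\in C_c^\infty(\mathcal B_0)$, with $\|\phi\|_\infty\le C\e\eta(\e)+o(1)$ as $R\to\infty$, such that $g_2=R^{b_1-2s}\phi(\cdot/R)$ and $g=g_0+g_1+g_2$ satisfy
\[
[Ig]_n=[Ig_0]_n,\qquad[Ig]_{n+1}=p^\sharp.
\]
Put $p=-J_nIg$ and $w=Ig+p=\mathcal Rg+p^\sharp$. Then $J_nw=0$.

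On $R\mathcal B_0$ we have $\Xi\ge c\varpi$ for large $R$, with $c$ independent of $\e$ and $R$. Choose first $\e$ small and then $R$ large. By \eqref{Rbound}, \eqref{close} and \eqref{g1},
\[
|w-\kappa\Xi|\le\e\varpi/4\ \text{ in }\mathcal A,\qquad g_1=0\ \text{ and }\ |g_2|\le|g_0|/2\ \text{ in }R\mathcal B_0.
\]
The function $g$ vanishes outside $\mathcal A\cap\{|\Xi|>\e\varpi\}$. On this set $w/\Xi\ge1/4$ and $g/\Xi<0$. Hence $P=-g/w$, extended by zero, is a potential. Both $P$ and $|w|$ are bounded below on $R\mathcal B_0$, and \eqref{block} holds. Since $[p]_n$ is a nonzero multiple of $p_*$, the lemma follows on multiplying $p$ and $w$ by a constant.
\end{proof}

\begin{lemma}\label{steer}
If $n\ge n_0$ and $e\in E_n\setminus\{0\}$, there is a finite chain $e\to e_1\to\dots\to e_m\to0$.
\end{lemma}

\begin{proof}
The set $\mathcal O=\{e:e\to0\}$ contains $p_*$ and is invariant under multiplication by nonzero scalars. It is also open. Indeed, let $P,p,\mathcal B$ realize $e\to0$, and let $p'$ be close to $p$. Lemma \ref{onto} gives a small $\phi\in C_c^\infty(\mathcal B)$ such that $w'=p'+G_{\emptyset,P}(\phi-Pp')$ has $J_nw'=0$. Then $w'$ solves \eqref{block} with data $P-\phi/w'$ and $p'$. It therefore suffices to reach a point close to a nonzero multiple of $p_*$.

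Let $P_0$ be a potential which is a finite positive combination of indicators of balls. For $P=tP_0$ with $t>0$ small, \eqref{block} gives $w=p-tI(P_0p)+O(t^2)$, uniformly and in $C^n$ near $0$. So for each $e\in E_n$ there is a unique $p=e+O(t)$, linear in $e$, with $[p]_n=e$ and $J_nw\in E_n$. We have $J_nw=T_te$, where
\[
T_t=\mathrm{Id}-tA+O(t^2),\qquad Ae=\int\mathsf k_n(\cdot,\xi)P_0(\xi)e(\xi)\,d\xi.
\]
For small $t$, the map $T_t$ is invertible and $e\to T_te$ for every $e\ne0$.

Let $\mathcal S$ be the closure of the set of finite products of such maps, with varying $P_0$. It is a semigroup, and it contains $\exp(-A)=\lim_m(T_{1/m})^m$. Concentrating $P_0$ at points $\theta^1,\dots,\theta^l\in S$, we find that $\exp(-tA')\in\mathcal S$ for all $t>0$, where
\[
A'e=\sum_i\mathsf k_n(\cdot,\theta^i)e(\theta^i).
\]
By \eqref{ank}, $\sum_ka_{n,k}^{-1}(e_k,e'_k)_{L^2(S)}$ is a scalar product on $E_n$, the sum running over $k=n,n-2,\dots$. For this product, $\mathsf k_n(\cdot,\theta)$ represents evaluation at $\theta\in S$. So $A'$ is symmetric and nonnegative. Letting $t\to\infty$, we see that $\mathcal S$ contains the orthogonal projection onto $\{e:e(\theta^1)=\dots=e(\theta^l)=0\}$.

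Let $\ell$ be a product of $n$ pairwise independent real linear forms; $p_*$ is one such product. An element of $E_n$ which vanishes on $\{\ell=0\}$ is a multiple of $\ell$. Since $\dim E_n<\infty$, finitely many points of $S\cap\{\ell=0\}$ suffice to force this. Hence the orthogonal projection $\Pi_\ell$ onto $\R\ell$ belongs to $\mathcal S$.

Products of $n$ linear forms span $E_n$. So the scalar products of $\ell$ with $e$ and with $p_*$ are nonzero polynomials in the coefficients of the forms, and we may choose $\ell$ so that neither vanishes. Then $\Pi_{p_*}\Pi_\ell e$ is a nonzero multiple of $p_*$. Hence some finite product of the maps $T_t$ sends $e$ into $\mathcal O$.
\end{proof}

\subsection{Gluing and perforation}
Fix a ball $B_*$ whose closure is disjoint from $\overline{B_1}$. A \emph{configuration} is a triple $(K,V,F)$ such that $K$ and $\supp V$ are disjoint subsets of $B_1\setminus\{0\}$ and $F\in C_c^\infty(B_*)$. Its \emph{solution} is $u=G_{K,V}F$. Put
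\[
|u|_n=\sup_{0<r<1}r^{-n-N/2}\|u\|_{L^2(B_r)}.
\]
A family which is bounded in $|\cdot|_n$ and tends to $0$ in $L^2(B_1)$ tends to $0$ in $|\cdot|_{n-1}$.

\begin{lemma}\label{insert}
Let the solution $u$ of $(K,V,F)$ satisfy $J_nu=e\in E_n$, and let $e\to e'$. For every $\delta>0$ there is a configuration $(K,V',F')$, with $V'=V$ outside $B_\delta$, whose solution $u'$ satisfies
\[
J_nu'=e',\qquad\|F'-F\|_\infty+|u'-u|_{n-1}<\delta.
\]
\end{lemma}

\begin{proof}
Let $P,p,w,\mathcal B$ realize $e\to e'$. For small $\rho>0$, Lemma \ref{onto} gives $F_\rho=F+O(\rho)$, in a fixed finite-dimensional subspace of $C_c^\infty(B_*)$, such that $u_\rho=G_{K,V}F_\rho$ has $J_nu_\rho=\rho^np(\cdot/\rho)$. Then $p_\rho=\rho^{-n}u_\rho(\rho\,\cdot)$ tends to $p$ smoothly on compact sets.

By the same lemma, there is a finite-dimensional subspace of $C_c^\infty(\mathcal B)$ which $J_nG_{\emptyset,P}$ maps isomorphically onto $\mathcal P_n$. For $\phi$ in this subspace put
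\[
w_\rho=p_\rho+z_\rho,\qquad z_\rho=G_{K/\rho,\;P+\rho^{2s}V(\rho\,\cdot)}(\phi-Pp_\rho).
\]
The $z_\rho$ are bounded in $\D$, and the sets $K/\rho$ and $(\supp V)/\rho$ leave every compact set as $\rho\to0$. Hence $z_\rho\to G_{\emptyset,P}(\phi-Pp)$ weakly, locally uniformly, and smoothly near $0$. The affine maps $\phi\mapsto J_nw_\rho$ thus converge to $\phi\mapsto e'+J_nG_{\emptyset,P}\phi$. So we can choose $\phi=\phi_\rho\to0$ with $J_nw_\rho=e'$.

With this choice $w_\rho\to w$ uniformly on $\mathcal B$, so $P_\rho=P-\phi_\rho/w_\rho$ is a potential for small $\rho$. The function $u'=\rho^nw_\rho(\cdot/\rho)$ is the solution of the configuration
\[
\big(K,\ V+\rho^{-2s}P_\rho(\cdot/\rho),\ F_\rho\big),
\]
and $u'\to u$ in $\D$ as $\rho\to0$.

It remains to bound $|u'|_n$, that is, to show $\|w_\rho\|_{L^2(B_r)}\le Cr^{n+N/2}$ for $r<1/\rho$. For $r$ below a fixed $r_0$, this follows from $J_{n-1}w_\rho=0$ and the smooth bounds near $0$. For $r\ge r_0$ we have $\|z_\rho\|_{L^2(B_r)}\le Cr^s$. The bound for $p_\rho$ holds because $|u_\rho(x)|\le C(\rho+|x|)^n$ in a fixed ball and $u_\rho$ is bounded in $L^2(B_1)$.
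\end{proof}

\begin{lemma}\label{holes}
Let the solution $u$ of $(K,V,F)$ satisfy $J_nu=0$. There are configurations $(K\cup K_\e,0,F_\e)$, with solutions $u_\e$, such that $J_nu_\e=0$, the set $K_\e$ lies within distance $C\e$ of $\supp V$, and
\[
|K_\e|+\|F_\e-F\|_\infty+|u_\e-u|_{n-1}\to0\quad\text{as }\e\to0.
\]
\end{lemma}

\begin{proof}
Partition $\R^N$ into cubes of side $\e$. Keep those on which the integral of $V$ is positive, and denote these integrals by $c_i$ and the centres by $x_i$. Choose $r_i$ so that the equilibrium measure $\varrho_i$ of $\overline{B(x_i,r_i)}$ has mass $c_i$. Here $\varrho_i$ is the positive measure on this ball with $I\varrho_i=1$ there, and $I\varrho_i\in\D$. Then $r_i^{N-2s}=Cc_i\le C\e^N$, so $r_i=o(\e)$ uniformly in $i$. Let $K_\e$ be the union of these closed balls. Clearly $|K_\e|\to0$.

We claim that
\begin{equation}\label{homogenize}
G_{K\cup K_\e,0}F\rightharpoonup G_{K,V}F\quad\text{in $\D$, for every }F\in C_c^\infty(B_*).
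\end{equation}
This proves the lemma. Indeed, the convergence then holds in $L^2(B_1)$ and smoothly near $0$. By Lemma \ref{onto} for $G_{K,V}$, we can restore $J_nu_\e=0$ by an $o(1)$ change of $F$ in a fixed finite-dimensional space.

To prove \eqref{homogenize}, let $u=G_{K,V}F$, which is continuous near $\supp V$. Put
\[
d_\e=I(Vu)-\sum_iu(x_i)I\varrho_i,\qquad\tilde u=u+d_\e.
\]
Then $(-\Delta)^s\tilde u=F$ outside $K\cup K_\e$. So $G_{K\cup K_\e,0}F$ is the orthogonal projection of $\tilde u$ onto $\D_{K\cup K_\e}$. The measures $\sum_iu(x_i)\varrho_i$ converge weakly to $Vu\,dx$. Hence $d_\e\to0$ in distributions, and in $C^1$ near $K$.

On $B(x_i,2r_i)$ consider
\[
R_i=u+I(Vu)-u(x_i)-\sum_{j\ne i}u(x_j)I\varrho_j,
\]
which equals $\tilde u$ on $B(x_i,r_i)$. The function $u+I(Vu)$ is $s$-harmonic, hence smooth, near $\supp V$. The last sum is a Riemann sum for an integrable singularity, and equals $I(Vu)(x_i)+o(1)$ uniformly in $i$. Its gradient is at most $C\sum_{j\ne i}\e^N|x_i-x_j|^{2s-N-1}\le C$. Thus $|R_i|+r_i|\nabla R_i|=o(1)$ uniformly in $i$.

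Let $\chi_K$ be a fixed cutoff, equal to $1$ on $K$ and supported away from $\supp V$. The function
\[
\zeta_\e=\chi_Kd_\e+\sum_iR_i\,\chi_{r_i}(\cdot-x_i)
\]
equals $\tilde u$ on $K\cup K_\e$. For functions $f_i$ with disjoint supports, the double integral formula for the norm gives $\|\sum f_i\|_\D^2\le2\sum\|f_i\|_\D^2$. Therefore
\[
\|G_{K\cup K_\e,0}F-\tilde u\|_\D^2\le\|\zeta_\e\|_\D^2\le o(1)\Big(1+\sum_ir_i^{N-2s}\Big)=o(1).
\]
So the bounded family $G_{K\cup K_\e,0}F$ tends to $u$ in distributions. This proves \eqref{homogenize}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcounter}]
We construct configurations $(K_n,0,F_n)$, $n\ge n_0$, whose solutions satisfy $J_{n-1}u_n=0$. Take $K_{n_0}=\emptyset$, and choose $F_{n_0}$ with $\|F_{n_0}\|_\infty=1$ satisfying the finitely many linear conditions $J_{n_0-1}IF_{n_0}=0$.

Given the $n$th configuration, choose $\delta_n<2^{-n}$, smaller than all previous choices, with $K_n\cap B_{4\delta_n}=\emptyset$. If $J_nu_n=0$, keep the configuration. Otherwise apply Lemma \ref{insert} along the finite chain given by Lemma \ref{steer} for $e=J_nu_n$, and then apply Lemma \ref{holes}. With the parameters small enough, we obtain $K_{n+1}\supset K_n$ and $F_{n+1}$ such that $J_nu_{n+1}=0$ and
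\begin{gather*}
K_{n+1}\setminus K_n\subset B_{\delta_n},\qquad|(K_{n+1}\setminus K_n)\cap B_r|\le2^{-n}r^N\quad\text{for all }r>0,\\
\|F_{n+1}-F_n\|_\infty+|u_{n+1}-u_n|_{n-1}\le2^{-n}.
\end{gather*}
The volume bound is possible because the sets $K_\e$ stay a fixed distance from $0$ while $|K_\e|\to0$. The set $\Omega=B_1\setminus(\{0\}\cup\bigcup_nK_n)$ has the stated geometric properties.

The $F_n$ converge uniformly to some $F$ with $\|F\|_\infty\ge1/2$. The $u_n$ are bounded in $\D$; let $u$ be a weak limit point. Then $u=0$ on every $K_n$, $(-\Delta)^su=0$ in $\Omega$, and $(-\Delta)^su=F$ in $B_*$. In particular $u\not\equiv0$.

If $\phi\in C_c^\infty(B_1)$, then $\phi(1-\chi_r)u\in\D_0(\Omega)$, because only finitely many balls meet its support. These functions converge weakly to $\phi u$ as $r\to0$. So $u$ is a weak solution to \eqref{eq}. Finally, for every $n\ge n_0$,
\[
|u|_{n-1}\le|u_n|_{n-1}+\sum_{m\ge n}2^{-m}<\infty.
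\]
Hence $u$ vanishes to infinite order at $0$.
\end{proof}

\end{document}
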